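# A short proof of the Bernstein theorem for anisotropic minimal graphs of controlled growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Yang proved that an entire anisotropic minimal graph is flat if the integrand is $C^3$-close to area and the gradient is $o(r^{\varepsilon_0})$, where $\varepsilon_0\to1$ as the integrand tends to area. We prove this by applying the divergence theorem once, to an explicit vector field. The proof needs no anisotropic Simons inequality, Sobolev inequality, Moser iteration, area comparison or compactness argument. It also allows gradient growth $O(r^{1+1/(6n^2)})$, which answers a question of Du and Yang.

## 1. Introduction

Let $\Phi$ be a smooth, positive, one-homogeneous, uniformly elliptic integrand on $\mathbb R^{n+1}\setminus\{0\}$, and put $\varphi(y)=\Phi(-y,1)$. The graph $\Sigma$ of $u:\mathbb R^n\to\mathbb R$ is critical for $\int_\Sigma\Phi(\nu)\,d\mu$ when
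$$\operatorname{div}\big(D\varphi(Du)\big)=0. \tag{1}$$
Here $\nu=(-Du,1)/v$ is the upward unit normal, $v=\sqrt{1+|Du|^2}$, and $d\mu=v\,dx$. We write $h$ for the second fundamental form of $\Sigma$.

**Theorem A** (Du–Yang [2, Theorem 1.1]). *There is $\delta(n)>0$ such that, if $\|\Phi-1\|_{C^3(\mathbb S^n)}\le\delta(n)$, then there is $\varepsilon_0(n,\Phi)>0$ with the following property. Every smooth entire solution of (1) with $\sup_{B_r}|Du|=o(r^\varepsilon)$ for some $\varepsilon\le\varepsilon_0$ is affine. Moreover, $\varepsilon_0\to1$ as $\|\Phi-1\|_{C^3(\mathbb S^n)}\to0$.*

### Previous work

For the area integrand, Ecker and Huisken [3] proved flatness under sublinear gradient growth. Simon [8] obtained finer lower bounds on the growth of nonaffine solutions, and constructed examples with gradient growth exponent $1+O(1/n)$.

For $n\le7$ and $\Phi$ close to area, no growth condition is needed. This is due to Simon [7] for $C^3$-closeness and to Chen and Lan [1] for $C^2$-closeness. Winklmann [10, 11] proved integral curvature estimates and Bernstein theorems for integrands close to area.

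Far from area, Mooney and Yang [5] found nonaffine solutions with sublinear gradient growth. Yang [12] recently showed, using geometric measure theory, that every uniformly elliptic $\Phi$ has some positive growth exponent that forces flatness. That argument does not show that the exponent tends to $1$, so it does not give Theorem A.

To my knowledge, the only previous proof of Theorem A is the one in [2]. It starts from Winklmann's Simons identity and Kato inequality for an auxiliary anisotropic metric, and derives a differential inequality with an error in divergence form. A Sobolev inequality on $\Sigma$ and Moser iteration then give a mean value inequality. Two separate integral estimates and an area bound control its right-hand side.

### The result

**Theorem 1.** *For every $n\ge1$ there is $\delta(n)>0$ with the following property. Suppose that $\|\Phi-1\|_{C^3(\mathbb S^n)}\le\delta(n)$ and that $u$ is a smooth entire solution of (1). Put*
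$$q=6n^3,\qquad p=q+2n+4.$$
*Then every nonnegative $\eta\in C_c^\infty(\Sigma)$ satisfies*
$$\int_\Sigma |h|^p\,v^q\,\eta^p\,d\mu\le C(n)\int_\Sigma v^q\,|\nabla\eta|^p\,d\mu. \tag{2}$$
*Consequently, $u$ is affine if, for some constant $K$ and all $x\in\mathbb R^n$,*
$$|Du(x)|\le K\big(1+|x|+|u(x)|\big)^{1+\frac1{6n^2}}. \tag{3}$$

The condition $\sup_{B_r}|Du|=o(r^\varepsilon)$ with $\varepsilon\le1$ implies (3). Thus **Theorem A holds with $\varepsilon_0\equiv1$**. Whether the exponent $1$ is admissible was asked in [2, Remark 5.2]. By the examples in [8], the exponent in (3) cannot be replaced by a number greater than $1$ that is independent of $n$. By those in [5], the closeness assumption cannot be dropped.

### What is new

The simplification comes from two observations.

1. The classical Simons identity, in the ordinary induced metric, is enough. The mean curvature $H$ of $\Sigma$ is small compared with $|h|$. Its second derivatives disappear when we subtract $h\nabla H$ from $\frac12\nabla|h|^2$ before taking the divergence.
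2. No pointwise curvature bound is needed. Completing one square gives (2) with $p-q>n+1$, and then the right side of (2) already tends to zero on large balls.

The use of a refined Kato inequality and an $L^p$ curvature estimate to prove flatness goes back to Schoen, Simon and Yau [6]. Pairing $|h|$ with $v$ is the idea of Ecker and Huisken [3]. Du and Yang keep the top-order error in divergence form so as to use only three derivatives of $\Phi$, as we do. They also prove an estimate of the form (2), by a longer route, to bound an error term in their mean value inequality [2, Proposition 4.2].

We use none of these results. The proof below relies only on the Gauss and Codazzi equations and the divergence theorem.

## 2. Three pointwise facts

Put $\delta=\|\Phi-1\|_{C^3(\mathbb S^n)}$, assumed small depending on $n$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $n$. From now on $\nabla$, $\operatorname{div}$, $\Delta$ and all norms refer to the metric induced on $\Sigma$ by $\mathbb R^{n+1}$.

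We compute at a point, in an orthonormal tangent frame $e_1,\dots,e_n$ with $\nabla e_i=0$ there, and sum over repeated indices. Set
$$D_{e_i}\nu=h_{ij}e_j,\qquad H=h_{ii},\qquad A_{ij}=D^2\Phi(\nu)(e_i,e_j),\qquad \Phi_{ijk}=D^3\Phi(\nu)(e_i,e_j,e_k).$$
The Codazzi equation says that $\nabla_kh_{ij}$ is totally symmetric. Homogeneity gives $D^2\Phi(\nu)\nu=0$. Since $D_{e_k}e_i$ is normal at the point, it follows that
$$\nabla_kA_{ij}=\Phi_{ijl}h_{lk}.$$
For $\Phi(z)=|z|$ we have $A=I$ and $\Phi_{ijk}=0$. Hence in general $A=I+O(\delta)$ and $\Phi_{ijk}=O(\delta)$.

Extend $\nu$ to $\mathbb R^{n+1}$ independently of $x_{n+1}$. Equation (1) says that $D\Phi(\nu)$ is divergence free in $\mathbb R^{n+1}$. In the basis $e_1,\dots,e_n,\nu$ this reads
$$A_{ij}h_{ij}=0. \tag{4}$$
Thus $H=(I-A)_{ij}h_{ij}$, and so
$$|H|\le C\delta|h|,\qquad |\nabla H|\le C\delta\big(|\nabla h|+|h|^2\big). \tag{5}$$

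On the open set $\{h\ne0\}$ define
$$X=\nabla\log|h|,\qquad Y=\nabla\log v,\qquad Z=X+Y,$$
$$T=\frac{|\nabla h|}{|h|},\qquad N=\big(T^2+|Z|^2+|h|^2\big)^{1/2}.$$
Note that $|X|\le T\le N$ and $|Y|\le2N$. We take the divergence of the following small corrections of $X$ and $Y$:
$$P:=X-\frac{h\nabla H}{|h|^2}=X+O(\delta N),\qquad Q:=AY=Y+O(\delta N). \tag{6}$$

**Lemma 2.** *On $\{h\neq0\}$,*
$$\operatorname{div}Q=|h|^2+|Y|^2+O(\delta N^2), \tag{7}$$
$$\operatorname{div}P=-|h|^2+T^2-2|X|^2+O(\delta N^2), \tag{8}$$
$$T^2-|X|^2\ge \frac{T^2}{3n}. \tag{9}$$

*Proof of (7) (the Jacobi equation).* The symmetry of $\Phi_{ijl}$ and of $\nabla h$, together with (4), gives
$$\nabla_i(A_{ij}h_{jk})=\Phi_{ijl}h_{li}h_{jk}+A_{ij}\nabla_kh_{ij}=\nabla_k(A_{ij}h_{ij})=0.$$
Write the vertical unit vector as $\tau+w\nu$, where $\tau$ is tangent and $w=1/v$. This vector is constant, so $\nabla_jw=h_{jk}\tau_k$ and $\nabla_i\tau_k=-wh_{ik}$. Therefore
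$$\operatorname{div}(A\nabla w)=\nabla_i(A_{ij}h_{jk}\tau_k)=-w\operatorname{tr}(Ah^2).$$
Since $Y=-\nabla w/w$, we obtain $\operatorname{div}Q=\operatorname{tr}(Ah^2)+AY\cdot Y$. Now use $A=I+O(\delta)$.

*Proof of (8) (Simons' identity).* On any hypersurface of $\mathbb R^{n+1}$, commuting derivatives with the Codazzi and Gauss equations gives the classical identity ([9]; see also [4, Lemma 2.1])
$$
\begin{aligned}
\Delta h_{ij}=\nabla_k\nabla_ih_{kj}
&=\nabla_i\nabla_jH+(Hh-h^2)_{im}h_{mj}+(h_{kj}h_{im}-h_{km}h_{ij})h_{km}\\
&=\nabla_i\nabla_jH+H(h^2)_{ij}-|h|^2h_{ij}.
\end{aligned}
$$
Codazzi also gives $\operatorname{div}(h\nabla H)=h_{ij}\nabla_i\nabla_jH+|\nabla H|^2$. Since $|h|^2P=\frac12\nabla|h|^2-h\nabla H$, the second derivatives of $H$ cancel:
$$|h|^2\big(\operatorname{div}P+2X\cdot P\big)=\operatorname{div}\big(|h|^2P\big)=|\nabla h|^2-|h|^4+H\operatorname{tr}(h^3)-|\nabla H|^2.$$
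Divide by $|h|^2$ and use (5) and (6).

*Proof of (9) (a refined Kato inequality).* Diagonalize $h$, with eigenvalues $\kappa_i$. In this paragraph repeated indices are not summed. By (4), $\sum_iA_{ii}\kappa_i=0$. For small $\delta$ we have $0<A_{jj}\le\sqrt2A_{ii}$ for all $i,j$. Hence
$$\kappa_i^2\le2\Big(\sum_{j\ne i}|\kappa_j|\Big)^2\le(2n-1)\big(|h|^2-\kappa_i^2\big).$$
It follows that $|h\xi|^2\le(1-\frac1{2n})|h|^2$ for every unit tangent vector $\xi$. The tensor $S_{ijk}=\frac13(h_{ij}\xi_k+h_{jk}\xi_i+h_{ki}\xi_j)$ therefore satisfies
$$|S|^2=\tfrac13|h|^2+\tfrac23|h\xi|^2\le\big(1-\tfrac1{3n}\big)|h|^2.$$
Since $\nabla h$ is totally symmetric,
$$|h|^2\,X\cdot\xi=\langle h,\nabla_\xi h\rangle=\langle S,\nabla h\rangle\le|S|\,|\nabla h|.$$
Maximizing over $\xi$ gives $|X|^2\le(1-\frac1{3n})T^2$. ∎

## 3. Proof of Theorem 1

**Step 1: a vector field with positive divergence.** Let $W=|h|^{p-2}v^q$. On $\{h\ne0\}$ we have $\nabla\log W=(2n+2)X+qZ$. For a vector field $F$ there, write
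$$\operatorname{div}_WF:=W^{-1}\operatorname{div}(WF)=\operatorname{div}F+\big((2n+2)X+qZ\big)\cdot F.$$

When we add (7) and (8), the terms $|h|^2$ cancel. Using (6) and $Y=Z-X$, we get
$$\operatorname{div}_W(P+Q)=T^2-|X|^2+2n\,X\cdot Z+(q+1)|Z|^2+O(\delta N^2).$$
Because $q=6n^3$, we have $2n|X\cdot Z|\le2nT|Z|\le\frac1{6n}T^2+q|Z|^2$. So (9) gives
$$\operatorname{div}_W(P+Q)\ge\frac1{6n}\big(T^2+|Z|^2\big)-C\delta N^2. \tag{10}$$

We recover a positive multiple of $|h|^2$ by adding a little more of $Q$. Since $|\nabla\log W|\le q(T+|Z|)$ and $|Y|\le T+|Z|$, equations (6) and (7) give
$$\operatorname{div}_WQ\ge|h|^2-2q\big(T^2+|Z|^2\big)-C\delta N^2. \tag{11}$$
Put
$$\sigma=\frac1{24nq},\qquad V=P+(1+\sigma)Q.$$
Adding $\sigma$ times (11) to (10) yields
$$\operatorname{div}_WV\ge\frac1{12n}\big(T^2+|Z|^2\big)+\sigma|h|^2-C\delta N^2\ge(\sigma-C\delta)N^2.$$
Now fix $\delta(n)$ so small that Lemma 2 applies and $C\delta(n)\le\sigma/2$. Then on $\{h\ne0\}$,
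$$\operatorname{div}(WV)\ge\frac\sigma2WN^2,\qquad |V|\le CN. \tag{12}$$

**Step 2: the divergence theorem.** Let $0\le\eta\in C_c^\infty(\Sigma)$. We use (12), the bound $N\ge|h|$, and Young's inequality twice. On $\{h\neq0\}$ this gives
$$
\begin{aligned}
\operatorname{div}(\eta^pWV)
&\ge W\Big(\frac\sigma2\eta^pN^2-C\eta^{p-1}N|\nabla\eta|\Big)\\
&\ge v^q\Big(\frac\sigma4(\eta|h|)^p-C(\eta|h|)^{p-2}|\nabla\eta|^2\Big)\\
&\ge v^q\Big(\frac\sigma8(\eta|h|)^p-C|\nabla\eta|^p\Big).
\end{aligned}
\tag{13}
$$
To include the zeros of $h$, write out the vector field:
$$WV=|h|^{p-4}\,v^q\Big(\tfrac12\nabla|h|^2-h\nabla H+(1+\sigma)|h|^2A\nabla\log v\Big).$$
Since $p-4$ is a positive even integer, this formula defines a smooth vector field on all of $\Sigma$. It vanishes together with its first derivatives wherever $h=0$. Hence the inequality between the first and last expressions in (13) holds on all of $\Sigma$. The left side integrates to zero, which proves (2).

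**Step 3: large balls.** Let $\Sigma_R$ be the part of $\Sigma$ in the ball of radius $R$ about the origin of $\mathbb R^{n+1}$. Restricting an ambient cutoff, choose $\eta$ equal to $1$ on $\Sigma_R$, compactly supported in $\Sigma_{2R}$, and with $|\nabla\eta|\le2/R$. Since $d\mu=v\,dx$ and $\Sigma_{2R}$ lies over $\{|x|<2R\}$, estimate (2) gives
$$\int_{\Sigma_R}|h|^pv^q\,d\mu\le CR^{n-p}\sup_{\Sigma_{2R}}v^{q+1}.$$
Our exponents satisfy
$$\Big(1+\frac1{6n^2}\Big)(q+1)=q+n+1+\frac1{6n^2}\le p-n-2.$$
Under (3), the integral is therefore at most $C(n,K)R^{-2}$ for $R\ge1$. Letting $R\to\infty$ gives $h\equiv0$. Thus $\nu$ is constant and $u$ is affine. This proves Theorem 1, and with it Theorem A. ∎
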